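\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Small solutions of delay equations]{Small solutions of asymptotically autonomous delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp rate of convergence of the coefficients which excludes superexponentially decaying solutions of nondegenerate differential equations of delay or mixed type. No sign conditions are imposed. For slower convergence such solutions exist, already for real scalar equations with two delays.
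\end{abstract}
\maketitle

\section{Introduction.}

Let $R\ge0$ and let $\eta$ be a $d\times d$ matrix of finite complex Borel measures on $[-R,1]$. For functions $x$ with values in $\CC^d$ we set
$$
\LL x(t)=x'(t)-\int_{[-R,1]}d\eta(\theta)\,x(t-\theta).
$$
The largest delay is normalized to be $1$, and advanced arguments are allowed if $R>0$. Throughout the paper we make the usual nondegeneracy assumption:
\begin{equation}
\text{the matrix $A=\eta(\{1\})$ is invertible.}
\label{atom}
\end{equation}
Given $r_1,\dots,r_N\in[-R,1]$ and bounded measurable matrix functions $B_j$, we consider continuous, locally absolutely continuous solutions of the equation
\begin{equation}
\LL x(t)=\sum_{j=1}^N B_j(t)\,x(t-r_j),\qquad\text{a.e. }t\ge t_0.
\label{main}
\end{equation}
The equation is asymptotically autonomous if $B_j(t)\to0$ as $t\to\infty$. A solution is called \emph{small} if $e^{\sigma t}x(t)\to0$, $t\to\infty$, for every real $\sigma$. We call it \emph{trivial} if it vanishes for all large $t$.

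In 1970 Henry \cite{He} proved that all small solutions of a linear autonomous delay equation are trivial; see also Verduyn Lunel \cite{VL} and the book \cite{HVL}. The study of equations with asymptotically constant coefficients goes back to Wright \cite{W}, and the general results on their solutions take the form of an alternative. For equations of mixed type with discrete shifts and exponentially decaying $B_j$, Mallet-Paret \cite[Section 7]{MP2} showed that an exponentially bounded solution either is small or has a nonzero exponential polynomial solution of $\LL x=0$ as its leading term. For delay equations with perturbations tending to zero, Pituk \cite{P} showed that a solution either is small or has a Lyapunov exponent equal to the real part of a characteristic root.

These results leave the question whether nontrivial small solutions actually occur under \eqref{atom}. They have been excluded in the presence of additional structure. Positivity is used for travelling waves in \cite{MP3}. Counting sign changes is effective for equations with one delay and for cyclic feedback systems, see Mallet-Paret \cite{MP1}, Cao \cite{C}, and Garab \cite{G}. Cooke and Verduyn Lunel \cite{CVL} work under analyticity assumptions on the coefficients. To our knowledge, the question has remained open for general equations, including scalar ones with two delays.

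In the first part of the paper we obtain two uniqueness results.

\begin{theo}
There exists $c>0$, depending only on $\eta$, $R$ and $N$, such that if
\begin{equation}
\limsup_{t\to\infty}\,t^{(d-1+r_j)/2}\,\|B_j(t)\|<c,\qquad 1\le j\le N,
\label{rate}
\end{equation}
then every small solution of \eqref{main} is trivial. In particular, this is so if $\|B_j(t)\|=o(t^{-d/2})$ for all $j$.
\label{t1}
\end{theo}

As usual, we write $x_t(\theta)=x(t+\theta)$, $-1\le\theta\le R$.

\begin{theo}
Let $F$ be a Lipschitz map from a neighborhood of $0$ in $C([-1,R];\CC^d)$ (or in its real subspace) to $\CC^d$, and let $|F(\varphi)|=O(\|\varphi\|^{1+\alpha})$ for some $\alpha\in(0,1]$. Then every small solution of $\LL x(t)=F(x_t)$ is trivial.
\label{t2}
\end{theo}

Thus, a solution of a $C^{1,\alpha}$ autonomous equation which is not eventually constant cannot approach an equilibrium superexponentially if the linearization satisfies \eqref{atom}. This applies to the tails of travelling waves in lattice equations, whether or not a comparison principle is available.

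In the second part we show that nontrivial small solutions appear precisely at the rates in \eqref{rate}. Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, and let $J$ be the Jordan block, $J\mathbf e_1=0$, $J\mathbf e_{k+1}=\mathbf e_k$.

\begin{theo}
Let $a\in\RR\setminus\{0\}$ and $A=aI+J$. Suppose that either $d=1$ and $0<\rho<1$, or $d\ge2$ and $1-d<\rho\le1$. There exists a real $C^\infty$ matrix function $B$ with
$$
\|B(t)\|=O\bigl(t^{-(d-1+\rho)/2}\bigr),\qquad t\to\infty,
$$
such that the equation
$$
x'(t)=Ax(t-1)+B(t)x(t-\rho),\qquad t\ge t_0,
$$
has a nontrivial real $C^\infty$ solution satisfying $|x(t)|\le\exp(-\frac12t\log t+Ct)$.
\label{t3}
\end{theo}

For example, the real scalar equation $x'(t)=-x(t-1)+b(t)x(t-\frac12)$ can have a nontrivial small solution with $b(t)=O(t^{-1/4})$, and has none if $b(t)=o(t^{-1/4})$. Taking $\rho$ equal or close to $1$, we see that the exponent $d/2$ in the last sentence of Theorem~\ref{t1} is best possible in every dimension. For $d\ge3$, even an integrable perturbation can create a nontrivial small solution. The only positive exponent in \eqref{rate} whose individual optimality we do not establish is the one with $d=1$, $r_j=1$.

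As in \cite{He}, we use the fact that the Laplace transform of a small solution is entire. Its values near the characteristic roots are then controlled by the maximum principle. The use of resolvent estimates to limit the decay of solutions is classical, see Agmon and Nirenberg \cite{AN}. Convex weights combined with spectral gaps are familiar from elliptic unique continuation \cite{Ho,KT}. The idea of constructing examples by passing successively from one mode to the next comes from the work of Pli\'s \cite{Pl} and Meshkov \cite{Me}.

We study the characteristic matrix in Section~\ref{s2} and derive weighted estimates in Section~\ref{s3}. Theorems~\ref{t1} and \ref{t2} are proved in Section~\ref{s4}. In Section~\ref{s5} we construct a complex approximate solution, and in Section~\ref{s6} we correct its real part to obtain Theorem~\ref{t3}.

\section{The characteristic matrix}
\label{s2}

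Set
$$
\Delta(z)=zI-\int_{[-R,1]}e^{-z\theta}\,d\eta(\theta),\qquad Z=\{z\in\CC:\det\Delta(z)=0\}.
$$
In this section and the next one, all constants depend only on $\eta$ and $R$.

\begin{lem}
There exist $\sigma_0\ge1$ and $C$ such that for $\Re z\le-\sigma_0$ we have:
\begin{enumerate}
\item[(a)] the disc $\{w:|w-z|\le1\}$ contains at most $d$ points of $Z$;
\item[(b)] $\|\Delta(z)^{-1}\|\le Ce^{\Re z}\min(1,\dist(z,Z))^{-d}$ if $z\notin Z$;
\item[(c)] if $|z|\ge Ce^{-\Re z}$, then $z\notin Z$ and $\|\Delta(z)^{-1}\|\le2/|z|$.
\end{enumerate}
\label{roots}
\end{lem}

\begin{proof}
By dominated convergence,
$$
e^z\Delta(z)=ze^zI-A+o(1),\qquad\Re z\to-\infty,
$$
uniformly in $\Im z$. This gives (c).

To prove (a) and (b), it suffices to show that every sequence $z_k$ with $\Re z_k\to-\infty$ has a subsequence along which they hold with some constant. We may assume that $z_ke^{z_k}\to\mu\in\CC\cup\{\infty\}$. Put
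$$
M_k(\zeta)=e^{z_k+\zeta}\Delta(z_k+\zeta),\qquad|\zeta|\le2.
$$
If $\mu=\infty$, then $M_k^{-1}\to0$ uniformly, and both assertions follow. Otherwise, $M_k(\zeta)\to\mu e^\zeta I-A$ uniformly. The determinant of the limit is $\prod_{i=1}^d(\mu e^\zeta-a_i)$, where $a_i\ne0$ are the eigenvalues of $A$. It has at most $d$ zeros in $|\zeta|\le2$, counting multiplicities. By the Hurwitz theorem, for large $k$ we have $\det M_k=p_kg_k$ on $|\zeta|\le1$, where $p_k$ is a monic polynomial of degree at most $d$ with zeros in $Z-z_k$, and $|g_k|$ is bounded below uniformly in $k$. This gives (a), and Cramer's rule at $\zeta=0$ gives (b).
\end{proof}

By (a) and (c), for $\sigma\ge\sigma_0+2$ the strip $|\Re z+\sigma|\le2$ contains at most $Ce^\sigma$ points of $Z$. Hence we can fix $c_0>0$ such that every interval of length $1$ in $[\sigma_0+2,\infty)$ contains a number $\sigma$ with
$$
\dist(-\sigma+i\RR,Z)\ge c_0e^{-\sigma}.
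$$
We call such numbers \emph{admissible}. By (b), for admissible $\sigma$ we have
\begin{equation}
\|\Delta(z)^{-1}\|\le Ce^{(d-1)\sigma},\qquad\Re z=-\sigma.
\label{line}
\end{equation}

\section{Auxiliary estimates}
\label{s3}

Denote by $\mathcal S$ the set of locally absolutely continuous functions $y:\RR\to\CC^d$ which vanish near $-\infty$ and satisfy $e^{\sigma t}y,\ e^{\sigma t}y'\in L^\infty(\RR)$ for all real $\sigma$. If $y\in\mathcal S$, then the functions
$$
Y(z)=\int_\RR e^{-zt}y(t)\,dt,\qquad H(z)=\int_\RR e^{-zt}\LL y(t)\,dt
$$
are entire, and $\Delta Y=H$. We write $\|\cdot\|_p$ for the norm in $L^p(\RR,dt)$.

\begin{lem}
If $y\in\mathcal S$ and $\sigma$ is admissible, then
\begin{align}
\|e^{\sigma t}y\|_2&\le Ce^{(d-1)\sigma}\|e^{\sigma t}\LL y\|_2,\label{gap2}\\
\|e^{\sigma t}y\|_\infty&\le e^{C\sigma}\|e^{\sigma t}\LL y\|_\infty.\label{gapinf}
\end{align}
\end{lem}

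\begin{proof}
The first estimate follows from \eqref{line} and the Plancherel theorem. Next, let $k(\xi)=\Delta(-\sigma+i\xi)^{-1}$. By \eqref{line} and Lemma~\ref{roots}(c), $\|k(\xi)\|\le e^{C\sigma}/(1+|\xi|)$. Since $\|\Delta'(-\sigma+i\xi)\|\le Ce^\sigma$, the derivative $k'$ satisfies a bound of the same form. Thus $\|k\|_2+\|k'\|_2\le e^{C\sigma}$. It follows that $k$ is the Fourier transform of a function with $L^1$ norm at most $e^{C\sigma}$, which gives \eqref{gapinf}.
\end{proof}

The following estimate holds also on the lines passing through the roots.

\begin{lem}
If $y\in\mathcal S$, $\sigma\ge\sigma_0+1$, $0<\delta\le1$, and $s\in\RR$, then
$$
\delta^de^\sigma\|e^{\sigma t}y\|_2\le C\|e^{\sigma t+\delta|t-s|}\LL y\|_2.
$$
\label{division}
\end{lem}

\begin{proof}
By translation, we may assume that $s=0$. Let $\Re z=-\sigma$. By Lemma~\ref{roots}(a), there is a circle centered at $z$, with radius in $[\delta/4,\delta/2]$, whose distance to $Z$ is at least $\delta/(8d+8)$. On this circle we estimate $Y=\Delta^{-1}H$ by Lemma~\ref{roots}(b). Since $Y$ is entire, the maximum principle and the subharmonicity of $|H|^2$ give
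$$
\delta^{2d}e^{2\sigma}|Y(z)|^2\le C\max_{|w-z|\le\delta/2}|H(w)|^2
\le\frac C{\delta^2}\int_{-\delta}^{\delta}\int_{-\delta}^\delta|H(z+u+iv)|^2\,du\,dv.
$$
Integrating in $\Im z$ and using the Plancherel theorem, we obtain
$$
\delta^{2d}e^{2\sigma}\|e^{\sigma t}y\|_2^2\le C\sup_{|u|\le\delta}\|e^{(\sigma-u)t}\LL y\|_2^2\le C\|e^{\sigma t+\delta|t|}\LL y\|_2^2.\qedhere
$$
\end{proof}

Now we combine these two lemmas. Given $\tau\ge1$, set
$$
\gamma(t)=\log(\tau t^{1/4}+t^{1/2}),\qquad t\ge1.
$$
Then
\begin{equation}
\frac1{4t}\le\gamma'(t)\le\frac1{2t}.
\label{convex}
\end{equation}
By continuity, there are arbitrarily large $T\ge\tau^4$ for which the number
$$
\sigma_*=\gamma(T)+3T^{-1/2}
$$
is admissible. For such $T$ we have $e^{\sigma_*}\asymp T^{1/2}$. Define a convex function $\phi$ on $[1,\infty)$ by
$$
\phi(1)=0,\qquad\phi'=\gamma\ \text{ on }[1,T),\qquad\phi'=\sigma_*\ \text{ on }(T,\infty),
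$$
and write $\bar t=\min(t,T)$. Note that
\begin{equation}
e^{\phi'(t)}\ge\max(\tau,\bar t^{\,1/2}).
\label{slope}
\end{equation}

\begin{proposition}
There exist $t_*\ge R+1$ and $C$, independent of $\tau$ and $T$, such that for $T\ge t_*$ as above and for every $y\in\mathcal S$ supported in $[t_*,\infty)$,
$$
\|\bar t^{\,-d/2}e^{\phi+\phi'}y\|_2\le C\|e^\phi\LL y\|_2.
$$
\label{carleman}
\end{proposition}

\begin{proof}
Note that $\LL y$ is supported in $[1,\infty)$. Choose $t_*$ so large that $s\ge256$ and $\frac12\log s\ge\sigma_0+1$ for $s\ge t_*/2$. Given $s\in[t_*/2,T)$, consider the tangent line
$$
\ell_s(t)=\phi(s)+\gamma(s)(t-s).
$$
If $t\ge1$ and $|t-s|\ge16\sqrt s$, then $|\phi'(t)-\gamma(s)|\ge2/\sqrt s$. Indeed, this follows from \eqref{convex}, except when $T<s+16\sqrt s\le t$. In that case $T<2s$, and the jump of $\phi'$ at $T$ exceeds $2/\sqrt s$. Consequently,
$$
\phi(t)-\ell_s(t)\ge\frac{2|t-s|}{\sqrt s}-32,\qquad t\ge1.
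$$
Applying Lemma~\ref{division} with $\sigma=\gamma(s)$ and $\delta=s^{-1/2}$, we get
\begin{equation}
s^{-d}e^{2\gamma(s)}\int e^{2\ell_s}|y|^2\,dt\le C\int e^{-2|t-s|/\sqrt s}\,e^{2\phi}|\LL y|^2\,dt.
\label{local}
\end{equation}

We integrate \eqref{local} over $s\in[t_*/2,T)$ against $ds/\sqrt s$. Since $|t-s|/\sqrt s\ge|\sqrt t-\sqrt s|$, the right hand side gives at most $C\|e^\phi\LL y\|_2^2$. On the left hand side we keep only the pairs with $t_*\le t\le T$ and $t-\sqrt t\le s<t$. For these pairs $s\asymp t$, and both $\phi(t)-\ell_s(t)$ and $\gamma(t)-\gamma(s)$ are bounded, by \eqref{convex}. Therefore,
$$
\int_{t_*}^Tt^{-d}e^{2\phi+2\phi'}|y|^2\,dt\le C\|e^\phi\LL y\|_2^2.
$$

Finally, the line $\phi(T)+\sigma_*(t-T)$ lies below $\phi$ and coincides with $\phi$ for $t\ge T$. Since $T^{-d/2}e^{\sigma_*}\asymp e^{(1-d)\sigma_*}$, estimate \eqref{gap2} gives
$$
\int_T^\infty T^{-d}e^{2\phi+2\phi'}|y|^2\,dt\le C\|e^\phi\LL y\|_2^2.\qedhere
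$$
\end{proof}

\section{Proofs of Theorems~\ref{t1} and \ref{t2}}
\label{s4}

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $x$ be a small solution. Choose $t_1\ge\max(t_*,t_0+R+1)$ so large that
\begin{equation}
\|B_j(t+r_j)\|\le2c\,\bar t^{\,-(d-1+r_j)/2},\qquad t\ge t_1,\quad T\ge t_1,\quad 1\le j\le N.
\label{Bj}
\end{equation}
If $d-1+r_j\ge0$, this is possible by \eqref{rate}, because $\bar t\le t$. Otherwise we use that $B_j$ is bounded and $\bar t\ge t_1$.

Set $y(t)=\chi(t-t_1)x(t)$ and $t_2=t_1+2$. By \eqref{main}, we have $y\in\mathcal S$ and
$$
\LL y(t)=\sum_{j=1}^NB_j(t)y(t-r_j)+g(t),
$$
where $g$ is bounded and supported in $[t_1-R,t_2]$. The functions $y$ and $g$ do not depend on $\tau$ and $T$.

The oscillation of $\phi'$ on intervals of length $R+1$ is bounded uniformly in $\tau$ and $T$. Hence $\phi(t+r_j)\le\phi(t)+r_j\phi'(t)+C$. Since $r_j\le1$, it follows from \eqref{slope} that $e^{(r_j-1)\phi'(t)}\le\bar t^{\,(r_j-1)/2}$. Together with \eqref{Bj}, this gives
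$$
\|e^\phi B_j\,y(\cdot-r_j)\|_2\le Cc\,\|\bar t^{\,-(d-1+r_j)/2}e^{\phi+r_j\phi'}y\|_2\le Cc\,\|\bar t^{\,-d/2}e^{\phi+\phi'}y\|_2.
$$
The last norm is finite, because $y\in\mathcal S$ and $\phi$ is linear near infinity. If $c$ is sufficiently small, these $N$ terms can be absorbed in the left hand side of the inequality of Proposition~\ref{carleman}. We obtain
$$
\|\bar t^{\,-d/2}e^{\phi+\phi'}y\|_2\le Ce^{\phi(t_2)}\|g\|_2.
$$
Since $\phi$ increases, \eqref{slope} now yields
$$
\int_{t_2}^\infty t^{-d}|x(t)|^2\,dt\le C\tau^{-2}\|g\|_2^2.
$$
Letting $\tau\to\infty$, we conclude that $x=0$ on $[t_2,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that $x$ is a nontrivial small solution, and set
$$
m(t)=\sup_{s\ge t}|x(s)|>0,\qquad m_1(t)=\sup_{s\ge t}|x'(s)|.
$$
We establish incompatible lower and upper bounds for $m$. Below, $t$ and $s$ are large, and the constants may depend on $F$.
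\smallskip

{\bf Lower bound.} By the equation, $m_1(t)\le Cm(t-1)$. Since $F$ is Lipschitz, $x'$ is Lipschitz on $[t,\infty)$ with constant at most $Cm_1(t-1)\le Cm(t-2)$. Landau's inequality on a half-line gives
\begin{equation}
m_1(t)^2\le Cm(t)m(t-2).
\label{landau}
\end{equation}
Choose an integer $k\ge1$ such that the total variation of $\eta$ on $[1-1/k,1)$ is at most $1/(4\|A^{-1}\|)$. Solving the equation for $x(t-1)$, we obtain
$$
m(t-1)\le Cm_1(t)+\tfrac12m(t-1)+Cm(t-1+1/k).
$$
We move the middle term to the left and apply the resulting inequality $k$ times. This gives $m(t-1)\le C(m_1(t)+m(t))$, and hence, by \eqref{landau},
$$
m(t-1)^2\le Cm(t)m(t-2).
$$
Thus the second differences of $-\log m$ are bounded above, and
\begin{equation}
-\log m(t)=O(t^2),\qquad t\to\infty.
\label{gauss}
\end{equation}

{\bf Upper bound.} Let $y(t)=\chi(t-s)x(t)$ and $u=-\log m(s-1)$. Then $y\in\mathcal S$,
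$$
|\LL y(t)|\le Ce^{-u},\quad t\le s+2,\qquad\qquad
|\LL y(t)|\le Ce^{-\alpha u}\sup_{[t-1,\infty)}|y|,\quad t\ge s+2.
$$
By \eqref{gapinf}, for every admissible $\sigma$ the finite number $K=\|e^{\sigma(t-s)}y\|_\infty$ satisfies
$$
K\le e^{C_1\sigma}(e^{-u}+e^{-\alpha u}K),
$$
where $C_1\ge1$ does not depend on $s$ and $\sigma$. Since $u$ is large, we can choose an admissible $\sigma$ between $\alpha u/(3C_1)$ and $\alpha u/(2C_1)$. Then $K\le2e^{-u/2}\le1$. With $L=6C_1/\alpha$ we get
$$
m(s+L)\le e^{-\sigma L}\le m(s-1)^2.
$$
Therefore $-\log m(t)$ grows at least exponentially, contrary to \eqref{gauss}.
\end{proof}

\section{An auxiliary function}
\label{s5}

From now on, $a$, $d$ and $\rho$ are as in Theorem~\ref{t3}, and $n$ runs over the integers $n\ge n_0$, with $n_0$ large. Constants do not depend on $n$. For scalar functions we set
$$
\D X(t)=X'(t)-aX(t-1).
$$
Fix a value of $\log a$, and let $\lambda_n$ be the solution of $\lambda+\log\lambda=\log a+2\pi in$, where $\log\lambda$ is the principal branch. Then $\lambda_ne^{\lambda_n}=a$ and
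$$
\lambda_n=2\pi in-\log(2\pi n)+\log a-\frac{\pi i}2+o(1).
$$
Since $a$ is real, we have
\begin{equation}
|e^{-\lambda_n}|\asymp n,\qquad\Im\lambda_n=\frac\pi2+o(1)\pmod\pi.
\label{lam}
\end{equation}
The difference $\mu_n=\lambda_{n+1}-\lambda_n$ satisfies
\begin{equation}
\mu_n=2\pi i-\log\Bigl(1+\frac{\mu_n}{\lambda_n}\Bigr)=2\pi i-\frac1n+o\Bigl(\frac1n\Bigr).
\label{mu}
\end{equation}
Define
$$
E_n(t)=e^{\mu_n(t-n^2)},\qquad f_{n_0}(t)=e^{\lambda_{n_0}t},\qquad f_{n+1}=f_nE_n.
$$
Each $f_n$ is a constant multiple of $e^{\lambda_nt}$, so that $\D f_n=0$. We are going to pass from $f_n$ to $f_{n+1}$ on the interval $I_n=[n^2-n,n^2+n)$. These intervals tile a half-line.

Choose smooth nonnegative functions $p,q$ on $(0,\infty)$ such that
$$
(p(u),q(u))=\begin{cases}(0,1),&u\le1/2,\\(1+2\log u,1),&u\text{ near }1,\\(1,0),&u\ge2,\end{cases}
$$
and such that $p(u)-uq(u)$ has the sign of $u-1$. They are obtained by taking convex combinations of the three displayed pairs. The function
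$$
G(\zeta)=p(|\zeta|)+q(|\zeta|)\zeta,\qquad\zeta\in\CC\setminus\{0\},
$$
vanishes only at $\zeta=-1$. If $d=1$, then $-e^{2\pi i\rho}\ne-1$, and in this case we modify $G$ in a small disc centered at $-e^{2\pi i\rho}$ to make it constant near the center. A convex combination with the value at the center does this without creating new zeros.

Set
$$
X(t)=f_n(t)G(E_n(t)),\qquad w(t)=|f_n(t)|,\qquad Q(t)=|G(E_n(t-\rho))|,\qquad t\in I_n.
$$
By \eqref{mu}, on $I_n$ we have $X=f_n$ for $t\le n^2-\frac34n$ and $X=f_{n+1}$ for $t\ge n^2+\frac34n$. Thus $X$ is smooth, and the formula $X=f_nG(E_n)$ remains valid within any fixed distance of $I_n$. There $E_n$ takes values in a fixed compact annulus. By \eqref{lam}, for $t\in I_n$ and bounded $\theta$,
\begin{equation}
w(t-\theta)\asymp n^\theta w(t),\qquad\log w(t)=-\tfrac12t\log t+O(t).
\label{w}
\end{equation}
Finally, define
$$
X_1=X,\qquad X_{k+1}(t-1)=\D X_k(t),\quad1\le k<d.
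$$

\begin{lem}
For $t\in I_n$ we have
$$
|X_k(t)|\le Cn^{1-k}w(t),\quad1\le k\le d,\qquad\quad|\D X_d(t)|\le Cn^{1-d}w(t).
$$
Furthermore, there exists $\varepsilon>0$ such that $\D X_d(t)=0$ whenever $|t-n^2|\ge\frac45n$ or $Q(t)\le4\varepsilon$.
\label{approx}
\end{lem}

\begin{proof}
Since $af_n(t-1)=\lambda_nf_n(t)$, for every smooth function $V$ we have $\D(f_nV(E_n))=f_n\cdot(P_nV)(E_n)$, where
$$
P_nV(\zeta)=\lambda_n\bigl(V(\zeta)-V(e^{-\mu_n}\zeta)\bigr)+\mu_n\zeta\,\partial V(\zeta)+\overline{\mu_n\zeta}\;\bar\partial V(\zeta).
$$
Here $\lambda_n=O(n)$ and $e^{-\mu_n}=1+O(1/n)$. Hence the operators $P_n$ map bounded subsets of $C^\infty(\CC\setminus\{0\})$ to bounded subsets, uniformly in $n$. Also, $f_n(t+1)=(a/\lambda_n)f_n(t)$. By induction, $X_k=n^{1-k}f_nG_{k,n}(E_n)$ with $G_{k,n}$ bounded in $C^\infty(\CC\setminus\{0\})$, and both estimates follow.

The value $\D X_d(t)=(\D^dX)(t+d-1)$ depends only on the germs of $X$ at the points $t-1,t,\dots,t+d-1$. If $|t-n^2|\ge\frac45n$, then $X=f_n$ near all these points or $X=f_{n+1}$ near all these points, and this value is $0$.

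Now let $Q(t)$ be small. Then $E_n(t-\rho)$ is close to $-1$. By \eqref{mu}, the values of $E_n$ at the points just listed are all close to $-e^{2\pi i\rho}$. If $d=1$, then near both points $X$ is the same constant multiple of $f_n$, and $\D X(t)=0$. If $d\ge2$, then near all these points $X$ coincides with the function
$$
s\mapsto\bigl(1+2(s-n^2)\Re\mu_n\bigr)f_n(s)+f_{n+1}(s).
$$
The operator $\D$ maps this function to a constant multiple of $f_n$, so $\D^2$ annihilates it.
\end{proof}

\section{Real small solutions}
\label{s6}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $x^0=\Re(X_1,\dots,X_d)$ and $h_0=\Re\D X_d$. Then
$$
(x^0)'(t)-Ax^0(t-1)=h_0(t)\mathbf e_d.
$$
We would like to divide the right hand side by $\Re X(t-\rho)$. To do so, we first remove the error near the zeros of this function.

For $t\in I_n$ with $Q(t)\ge\varepsilon$, let $\psi(t)$ be a locally continuous branch of $\arg X(t-\rho)$. By \eqref{w},
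\begin{equation}
|\Re X(t-\rho)|\asymp n^\rho w(t)\,Q(t)\,|\cos\psi(t)|.
\label{size}
\end{equation}
The function $Q$ is Lipschitz on $I_n$ uniformly in $n$, and $Q(t+1)=Q(t)+O(1/n)$ if $t,t+1\in I_n$. If, in addition, $Q(t)\ge2\varepsilon$, then \eqref{lam} and \eqref{mu} give
\begin{equation}
\psi'(t)=2\pi n+O(1),\qquad\psi(t+1)-\psi(t)=\frac\pi2+o(1)\pmod\pi.
\label{phase}
\end{equation}

Let $S_n$ be the set of points $s$ such that
$$
|s-n^2|\le\tfrac9{10}n,\qquad Q(s)\ge3\varepsilon,\qquad\cos\psi(s)=0.
$$
By \eqref{phase}, these points are at least $1/(3n)$ apart. Fix a smooth real function $\omega$ supported in $[-\frac1{20},\frac1{20}]$ and equal to $1$ on $[-\frac1{40},\frac1{40}]$. Set
$$
v=\sum_n\sum_{s\in S_n}v_s,\qquad v_s(t)=-\omega(n(t-s))\int_s^th_0(u)\,du.
$$
The terms have disjoint supports. By Lemma~\ref{approx} and \eqref{w}, on $I_n$ we have
\begin{equation}
|v|\le Cn^{-d}w,\qquad|v'|\le Cn^{1-d}w.
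\label{v}
\end{equation}
Define $x=x^0+v\mathbf e_d$ and
$$
h(t)=x'(t)-Ax(t-1)=(h_0(t)+v'(t))\mathbf e_d-v(t-1)A\mathbf e_d.
$$
Then
\begin{equation}
|h(t)|\le Cn^{1-d}w(t),\qquad t\in I_n.
\label{h}
\end{equation}

We claim that if $t\in I_n$ and $h(t)\ne0$, then
\begin{equation}
Q(t)\ge2\varepsilon,\qquad|\cos\psi(t)|\ge\tfrac1{10}.
\label{claim}
\end{equation}

{\bf Case 1:} $v(t-1)\ne0$. Then $|t-1-s|\le1/(20n)$ for some $s\in S_n$, and $Q(t)\ge3\varepsilon-O(1/n)$. By \eqref{phase}, the distance from $\psi(t)$ to $\pi\mathbb Z$ is at most $\pi/10+o(1)$. This gives \eqref{claim}.
\smallskip

{\bf Case 2:} $h_0(t)+v'(t)\ne0$, and $|t-s|\le1/(20n)$ for some $s\in S_n$. Again $Q(t)\ge3\varepsilon-O(1/n)$. By construction, $h_0+v'$ vanishes within distance $1/(40n)$ of $s$. Hence
$$
\frac\pi{20}-o(1)\le|\psi(t)-\psi(s)|\le\frac\pi{10}+o(1),
$$
and \eqref{claim} follows.
\smallskip

{\bf Case 3:} $h_0(t)+v'(t)\ne0$, and $\dist(t,S_n)>1/(20n)$. Then $h_0(t)\ne0$, so that $Q(t)>4\varepsilon$ and $|t-n^2|<\frac45n$ by Lemma~\ref{approx}. If we had $|\cos\psi(t)|<1/10$, then by \eqref{phase} there would be a zero of $\cos\psi$ within distance $1/(40n)$ of $t$. This zero would belong to $S_n$, which is impossible. The claim is proved.
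\smallskip

The first component $x_1$ of $x$ equals $\Re X$ if $d\ge2$, and equals $\Re X+O(w/n)$ if $d=1$, by \eqref{v}. Therefore, \eqref{w}, \eqref{size} and \eqref{claim} show that for some $c_1>0$,
\begin{equation}
|x_1(t-\rho)|\ge c_1n^\rho w(t),\qquad t\in I_n\cap\supp h.
\label{lower}
\end{equation}
Let $B(t)$ be the matrix whose first column is $h(t)/x_1(t-\rho)$ on $\supp h$ and $0$ elsewhere, and whose other columns vanish. The denominator has no zeros in a neighborhood of $\supp h$, so $B$ is real and smooth. By definition,
$$
x'(t)=Ax(t-1)+B(t)x(t-\rho).
$$
By \eqref{h} and \eqref{lower}, for $t\in I_n$ we have
$$
\|B(t)\|\le Cn^{1-d-\rho}\le Ct^{-(d-1+\rho)/2}.
$$
Next, $|x|\le Cw$, and \eqref{w} gives the required decay. Finally, $x_1=\Re f_n$ near the left endpoint of every $I_n$, and hence $x$ is nontrivial.
\end{proof}

\end{document}
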